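\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
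\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\la}{\lambda}
\newcommand{\ol}{\overline}

\begin{document}

\title{Essential dimension of $\mathcal A_g$ via Frobenius kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, over every field of characteristic $p>0$, the essential dimension of the stack of principally polarised abelian varieties of dimension $g$, and that of the stack of all abelian varieties of dimension $g$. Both equal $g(g+1)/2+2^a$ for odd $p$, where $2^a$ is the largest power of $2$ dividing $g$, and both equal $g(g+1)/2+1$ for $p=2$. This answers a question of Fakhruddin, who treated principal polarisations for $p>2g+1$. The genericity theorem used in his proof requires a smooth tame stack. We replace it by a study of the action of automorphisms on the first two Frobenius kernels, and by a sharp bound for the number of moduli of an abelian variety with extra automorphisms, valid for polarisations of any degree.
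\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Essential dimension counts the parameters needed to define an algebraic object. It was introduced for finite groups by Buhler and Reichstein \cite{BR}, extended to functors by Merkurjev (see \cite{BF}), and brought to moduli theory by Brosnan, Reichstein and Vistoli \cite{BRV}. If $\xi$ is an object over an extension $K$ of a field $k$, then $\ed_k\xi$ is the least transcendence degree over $k$ of an intermediate field to which $\xi$ descends. The essential dimension of a stack is the supremum of these numbers.

In the presence of automorphisms this invariant may exceed the dimension of the moduli space. Abelian varieties are a basic case, since they all carry the automorphism $-1$. Let $\Acal_g$ be the stack of principally polarised abelian varieties of dimension $g$, and let $\Bcal_g$ be the stack of all abelian varieties of dimension $g$. Write
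$$N=\frac{g(g+1)}2,\qquad g=2^a\cdot(\text{an odd number}).$$
In \cite[Appendix A]{BRV}, Fakhruddin proves that $\ed_k\Acal_g=\ed_k\Bcal_g=N+2^a$ in characteristic zero. In characteristic $p$ he obtains the same formula for $\Acal_g$ if $p$ is prime to the order of $\mathrm{Sp}_{2g}(\ZZ/\ell)$ for some odd prime $\ell$, that is, if $p>2g+1$. He also treats $g=1$ in all characteristics. He leaves open whether the restriction on $p$ is necessary.

His proof rests on the genericity theorem of \cite{BRV}: the essential dimension of a smooth tame Deligne--Mumford stack is attained over its generic point. Bresciani and Vistoli \cite{BV} have since extended it to regular tame stacks. Neither version applies in the remaining cases. The stack $\Acal_g$ is not tame for $p\le 2g+1$. Moreover, the study of $\Bcal_g$ involves the stacks $\Acal_{g,d}$ of polarisations of degree $d^2$ for all $d$, and these may be singular when $p$ divides $d$.

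\medskip

In this paper we show that the restriction can be removed for odd $p$, that the formula is false for $p=2$ and $g$ even, and that polarisations of higher degree never require more parameters.

\medskip
\noindent\textbf{Theorem.}
\emph{Let $k$ be any field of characteristic $p>0$ and let $g\ge1$. Then}
\begin{equation}\label{eq:main}
\ed_k\Acal_g=\ed_k\Bcal_g=
\begin{cases}
N+2^a&\text{\emph{if} } p\neq2,\\
N+1&\text{\emph{if} } p=2.
\end{cases}
\end{equation}
\emph{Furthermore, a polarised abelian variety of dimension $g$ whose geometric automorphism group is larger than $\{\pm1\}$ has essential dimension at most $N+1$, whatever the degree of the polarisation.}

\begin{rem}
The proof gives $N+1\le\ed_k\Acal_{g,d}\le N+2^a$ for all $d$. It gives $\ed_k\Acal_{g,d}=N+1$ if $p=2$ or $g$ is odd; see Corollary \ref{cor:Agd}. We do not determine $\ed_k\Acal_{g,d}$ for individual $d>1$ when $p$ is odd and $g$ is even.
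\end{rem}

\begin{rem}
The computation at the generic point for odd $p$ (Proposition \ref{pro:index}) is not new in substance. It is the step carried out by Fakhruddin under his hypothesis on $p$, and we include a short proof valid for every odd $p$. The new content is the control of the special points.
\end{rem}

Let us explain how genericity is replaced. An abelian variety with extra automorphisms has fewer moduli but more twisted forms, and we compare the two effects directly. Proposition \ref{pro:moduli} shows that at least $g-1$ moduli are lost, and that at least $g$ are lost if there is an isogeny factor of $p$-rank zero. On the other hand, choosing a tangent vector at the origin costs $g$ parameters and removes all automorphisms acting nontrivially on the Lie algebra. For $p\ge5$ nothing is left. For $p=3$ and $p=2$ we examine the automorphisms that act trivially on the kernel of Frobenius. One more parameter is needed only when there is a factor of $p$-rank zero, which is exactly when one more modulus has been saved.

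\subsection*{Structure of the paper}
Section \ref{sect:setup} collects the tools for descending an abelian variety to a smaller field. Section \ref{sect:moduli} bounds the number of moduli, and Section \ref{sect:special} deduces the second assertion of the Theorem. In Section \ref{sect:generic} we treat the generic point, prove \eqref{eq:main} and give examples.

\section{Abelian varieties and gerbes}\label{sect:setup}

\subsection{Assumptions and notations}
The field $k$ has characteristic $p>0$. The stack $\Acal_{g,d}$ is a separated Deligne--Mumford stack of finite type over $k$. We write $A^t$ for the dual of an abelian variety or $p$-divisible group $A$, and $A[\Fr^n]$ for the kernel of the $n$th iterate of the relative Frobenius.

In this section and in Section \ref{sect:special} we fix an extension $K/k$ and an object $\xi=(A,\la)$ of $\Acal_{g,d}(K)$. We set $G=\Aut(A_{\ol K},\la)$. If $K$ is algebraic over $k$ then $\ed_k\xi=0$, so we assume that it is not. In particular $K$ is infinite.

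\subsection{Residual gerbes and reductions}
The object $\xi$ factors through the residual gerbe $\Gcal$ at its image point in $\Acal_{g,d}$. This is a gerbe over a field $F$ with $k\subset F\subset K$. The \emph{number of moduli} $m=\trdeg_kF$ is the dimension of the closure of the image point. Any field of definition of $\xi$ contains $F$, so
\begin{equation}\label{eq:split}
\ed_k\xi=m+\ed_F\xi,
\end{equation}
where on the right $\xi$ is viewed as an object of $\Gcal$.

\begin{defn}
Let $S\subset G$ be a subgroup. A \emph{reduction of type} $(t,S)$ consists of
\begin{itemize}
\item a field $k\subset F'\subset K$ with $\trdeg_kF'\le t$;
\item a gerbe $\Gcal'$ over $F'$ and a representable $k$-morphism $\Gcal'\to\Acal_{g,d}$;
\item a lift $\eta\in\Gcal'(K)$ of $\xi$ whose geometric automorphism group is $S$.
\end{itemize}
\end{defn}

The residual gerbe is a reduction of type $(m,G)$. If $\eta$ descends to a subfield of $K$, so does $\xi$. In particular a reduction of type $(t,1)$ gives $\ed_k\xi\le t$.

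\begin{rem}\label{rem:infinite}
If $t\ge1$ we may assume that $F'$ is infinite. Indeed, if $F'$ is finite, we replace it by $F'(s)$ with $s\in K$ transcendental over $k$.
\end{rem}

\subsection{Shrinking the group}
In the next three lemmas $(F',\Gcal',\eta)$ is a reduction of type $(t,S)$. An \emph{affine bundle} is a torsor under a vector bundle. The first lemma is the usual versality argument.

\begin{lem}\label{lem:bundle}
Let $Y\to\Gcal'$ be an affine bundle, or the bundle of lines in a vector bundle, of relative dimension $r$. Let $S_0$ be the kernel of the action of $S$ on $Y_\eta\otimes\ol K$. Then there is a reduction of type $(t+r,S_0)$. It is the residual gerbe of $Y$ at a point $y\in Y_\eta(K)$, which may be chosen outside any given proper closed subset of $Y_\eta\otimes\ol K$.
\end{lem}

\begin{proof}
The fibre $Y_\eta$ is an affine or projective space over the infinite field $K$, so its $K$-points are geometrically dense. Choose $y$ outside the given subset and outside the fixed loci of the elements of $S\setminus S_0$. The geometric automorphism group of $(\eta,y)$ is then $S_0$. Since $Y$ has dimension $r$ over $F'$, the field of its residual gerbe at $(\eta,y)$ has transcendence degree at most $r$ over $F'$.
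\end{proof}

\begin{lem}\label{lem:scalar}
Let $Y\to\Gcal'$ be an affine bundle under $W\otimes\mathcal L$, where $W\ne0$ is an $F'$-vector space and $\mathcal L$ is a line bundle on $\Gcal'$. Let $S_0$ be the kernel of the action of $S$ on $Y_\eta\otimes\ol K$. If $F'$ is infinite or $\dim W=1$, there is a reduction of type $(t+1,S_0)$.
\end{lem}

\begin{proof}
If $\dim W=1$ this is Lemma \ref{lem:bundle}. Otherwise, an element of $S\setminus S_0$ either acts nontrivially on $\mathcal L$, or acts on $Y_\eta\otimes \ol K$ by translation by a nonzero vector. As $F'$ is infinite, there is a nonzero linear form $W\to F'$ which kills none of these finitely many vectors. Push $Y$ out along this form. We obtain an affine bundle of relative dimension one on which the kernel of the action is still $S_0$, and we apply Lemma \ref{lem:bundle}.
\end{proof}

The third lemma is a form of a known property of elementary abelian $p$-groups in characteristic $p$; compare \cite{Le,TV}.

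\begin{lem}\label{lem:elementary}
If $S$ is an elementary abelian $p$-group and $t\ge1$, then $\ed_k\xi\le t+1$.
\end{lem}

\begin{proof}
We may assume $F'$ infinite. Since $S$ is abelian, $\Gcal'$ is banded by an \'etale $F'$-group scheme $\mathsf S$, which is a form of $S$. By Galois descent, the $F'$-vector space $\Hom(\mathsf S,\GG_a)$ becomes $\Hom(S,F'^{\,\mathrm{sep}})$ over the separable closure. It therefore contains a homomorphism which kills no nonzero element of $S$. This gives an exact sequence
$$0\to\mathsf S\to\GG_a\xrightarrow{\ P\ }\GG_a\to0$$
with $P$ a separable additive polynomial. Hence $H^2(F',\mathsf S)=0$ and $\Gcal'\cong B\mathsf S$. The same sequence shows that the $\mathsf S$-torsor $\eta$ has the form $P(x)=c$ with $c\in K$. So $\eta$ descends to $F'(c)$.
\end{proof}

\subsection{The action on the Frobenius kernels}
Here we work over $\ol K$. Let $G_n\subset G$ be the subgroup acting trivially on $A[\Fr^n]$. Thus $G_1$ is the kernel of the action on $\Lie A$.

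For $\sigma\in G_1$ we can write $\sigma-1=\psi_\sigma\circ\Fr$ with $\psi_\sigma\colon A^{(p)}\to A$. For $\sigma,\sigma'\in G_1$ the product $(\sigma-1)(\sigma'-1)$ factors through $\Fr^2$. Therefore
\begin{equation}\label{eq:psi}
G_1\longrightarrow\Hom(\Lie A^{(p)},\Lie A),\qquad\sigma\longmapsto\Lie\psi_\sigma
\end{equation}
is a homomorphism to an additive group. Its kernel is $G_2$.

\begin{lem}\label{lem:frob}
\begin{enumerate}
\item If $p$ is odd, $G_1$ is an elementary abelian $p$-group, and it is trivial for $p\ge5$. If $p=2$, $G_2$ is an elementary abelian $2$-group.
\item If some $\sigma\in G_1$ satisfies $\sigma^2\neq1$, then $A$ has a nonzero abelian subvariety of $p$-rank zero.
\item If $p=2$ and some $\sigma\in G$ acts on $\Lie A$ as a scalar different from $1$, then $A$ has $p$-rank zero.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma\in G_n$ with $n\geq 1$. Since $\sigma$ has finite order, $A$ is the sum of the abelian subvarieties $B_e=\ker(\Phi_e(\sigma))^0_{\mathrm{red}}$, where $\Phi_e$ is the $e$th cyclotomic polynomial. Suppose that $e>1$ and $b=\dim B_e>0$. The characteristic polynomial of $\sigma$ on $B_e$ is a power of $\Phi_e$. So $\sigma-1$ is an isogeny of $B_e$ of degree $\Phi_e(1)^{2b/\varphi(e)}$. Its kernel contains $B_e[\Fr^n]$, which has order $p^{nb}$. It follows that
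$$e\text{ is a power of }p\qquad\text{and}\qquad n\,\varphi(e)\le2.$$

For $n=2$ this forces $e=p=2$. Hence $G_2$ is trivial for odd $p$, and has exponent at most $2$ for $p=2$. For $n=1$ it forces $e\in\{2,3,4\}$, so $G_1$ is trivial for $p\ge5$. Together with \eqref{eq:psi} this proves (1).

In (2), some $B_e$ with $e\in\{3,4\}$ is nonzero. On it $\sigma-1$ has degree $p^b$, so its kernel is exactly $B_e[\Fr]$. Since $(\sigma-1)^2=-p\sigma$ on $B_e$, multiplication by $p$ is purely inseparable there. Thus $B_e$ has $p$-rank zero.

For (3), let $f$ be the $p$-rank. The multiplicative part $\mu_p^{\,f}$ of $A[\Fr]$ is stable under $\sigma$, which acts on its Lie algebra by a matrix over $\FF_p$. If $f>0$, the scalar must lie in $\FF_2^\times=\{1\}$.
\end{proof}

\section{The number of moduli}\label{sect:moduli}

In this section $k$ is algebraically closed; this does not affect the number of moduli. Let $A$ be an abelian variety of dimension $g$ over an algebraically closed extension $\Omega$ of $k$. Homomorphisms of abelian varieties and abelian subvarieties are always defined over the separable closure of a field of definition \cite{Co}. So the number of moduli $m(A)$ is the least transcendence degree of an algebraically closed subfield of $\Omega$ over which $A$ is defined. It does not depend on the polarisation.

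Let $f$ be the $p$-rank of $A$ and put $h=g-f$. We set
$$\Lambda(A)=\Hom(\QQ_p/\ZZ_p,A[p^\infty])\oplus\Hom(\mu_{p^\infty},A[p^\infty]).$$
Both summands are free $\ZZ_p$-modules of rank $f$, and a polarisation puts them in duality over $\QQ_p$. For an abelian scheme of constant $p$-rank, the modules $\Lambda$ of the geometric fibres form a local system.

\begin{pro}\label{pro:moduli}
We have $m(A)\le N-h$. Furthermore:
\begin{enumerate}
\item if $A$ has a nonzero isogeny factor of $p$-rank zero, then $m(A)\le N-g$;
\item if some endomorphism of $A$ does not act on $\Lambda(A)$ as a scalar, then $m(A)\le N-g+1$.
\end{enumerate}
\end{pro}

The first inequality is the following theorem of Norman and Oort \cite[Thms.~3.1 and 4.1]{NO}, which we also use to prove (1) and (2).

\medskip
\noindent(NO) \emph{For every $d$ and $0\le f\le g$, the locus of $p$-rank at most $f$ in $\Acal_{g,d}$ has pure dimension $N-(g-f)$.}

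\subsection{First-order deformations}
We recall standard facts from \cite{Oo,Me,Il}. Let $X$ be an abelian variety or a $p$-divisible group over $k$. Its first-order deformations are classified by elements $\kappa_X\in\Lie X\otimes\Lie X^t$, compatibly with passing from an abelian variety to its $p$-divisible group. A homomorphism $u\colon X\to Y$ extends to given deformations if and only if
\begin{equation}\label{eq:funct}
(u\otimes1)\kappa_X=(1\otimes u^t)\kappa_Y\qquad\text{in }\Lie Y\otimes\Lie X^t.
\end{equation}
If a polarisation $\la$ of $X$ extends, then $(\la\otimes1)\kappa_X$ is a symmetric tensor in $\Lie X^t\otimes\Lie X^t$.

The multiplicative and local-local parts of the $p$-divisible group give functorial decompositions
$$\Lie X=M\oplus L,\qquad\Lie X^t=M'\oplus L'.$$
For an abelian variety, $M$ and $M'$ have dimension $f$, and $L$ and $L'$ have dimension $h$. Moreover $M$ is the second summand of $\Lambda$ tensored with $k$, and $M'$ is the dual of the first summand tensored with $k$. We write $\kappa^{MM'},\kappa^{ML'},\kappa^{LM'},\kappa^{LL'}$ for the four components of $\kappa$.

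\begin{lem}\label{lem:local}
Let $(X,\nu)$ be a quasi-polarised $p$-divisible group of dimension $h$ over $R=k[[t_1,\dots,t_\rho]]$, all of whose geometric fibres are local-local. If its Kodaira--Spencer map at the closed point is injective, then $\rho\le h(h-1)/2$.
\end{lem}

\begin{proof}
The Newton polygon of the closed fibre $X_k$ is symmetric, so it is that of an abelian variety $Y_0$ over $k$ \cite{Ta}. Choose a polarisation $\mu_0$ of $Y_0$. Over $k$, symplectic isocrystals are classified up to similitude by their slopes \cite{Ko,RR}. So there is an isogeny $\phi\colon Y_0[p^\infty]\to X_k$ with $\phi^*\nu=cp^n\mu_0$, where $c\in\ZZ_p^\times$ and $n\ge0$. Then $p^n\mu_0$ descends to a polarisation $\mu$ of $Y=Y_0/\ker\phi$, and $(Y[p^\infty],\mu)\cong(X_k,c^{-1}\nu)$.

By the Serre--Tate theorem and Grothendieck's existence theorem, $(X,c^{-1}\nu)$ comes from a polarised abelian scheme over $R$ deforming $(Y,\mu)$. All its fibres have $p$-rank zero. Its classifying map is injective on tangent spaces. So it embeds the formal spectrum of $R$ in the completed $p$-rank zero locus of some $\Acal_{h,d'}$. By (NO) this locus has dimension $h(h+1)/2-h$.
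\end{proof}

\subsection{Proof of Proposition \ref{pro:moduli}}

\subsubsection{Choice of the polarisation}
Let $\la$ be a polarisation of $A$, and let $H$ be the connected multiplicative part of $\ker\la$. The Cartier dual of $H$ is \'etale, so $H$ is isotropic for the commutator pairing. Hence $\la$ descends to a polarisation of $A'=A/H$ with kernel $H^\perp/H$ \cite[\S23]{Mu}. The $p$-primary part of this kernel is local-local.

We have $m(A)\le m(A')$. Indeed, if $p^n$ kills $H$, then $A$ is the quotient of $A'$ by $A[p^n]/H$. This subgroup is the product of a multiplicative group, an \'etale group, and the whole local-local part of $A'[p^n]$. Each of these is defined over any algebraically closed field of definition of $A'$.

The hypotheses of (1) and (2) are invariant under isogeny. We may therefore assume that $\la$ induces an isomorphism $\Lambda(A)\to\Lambda(A^t)$.

\subsubsection{Choice of a family}
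Add a level structure of order at least $3$ and prime to $p$, and take the reduced closure of the corresponding point in the fine moduli scheme. Let $Z$ be a smooth variety which is \'etale over a dense open subset of this closure. It has dimension $m(A)$, and it carries a polarised abelian scheme with geometric generic fibre $(A,\la)$. By choosing $Z$ suitably we may assume that the $p$-rank is constant, and that any given finite set of homomorphisms, abelian subvarieties and quotients of $A$ or $A\times A$ extends over $Z$.

Fix $z\in Z(k)$, and let $M,L,M',L'$ refer to the fibre $A_z$. The map from $Z$ to the moduli scheme is unramified, and a polarisation extends to a deformation in at most one way. So the Kodaira--Spencer map
$$T_zZ\longrightarrow\Lie A_z\otimes\Lie A_z^t$$
is injective. We regard $T_zZ$ as a subspace of the target.

\subsubsection{The local-local component}
As the $p$-rank is constant, the $p$-divisible group $X$ of the family has a filtration $X^{\mathrm m}\subset X^0\subset X$ by its multiplicative and connected parts; see \cite[II, 4.9]{Me}, applied to $X$ and to its dual. The quotient $X^0/X^{\mathrm m}$ is local-local of dimension $h$, and it inherits a quasi-polarisation. Applying \eqref{eq:funct} to $X^0\to X$ and to $X^0\to X^0/X^{\mathrm m}$ shows that its Kodaira--Spencer map is $\kappa\mapsto\kappa^{LL'}$.

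Let $V\subset T_zZ$ be the kernel of this map. Apply Lemma \ref{lem:local} to a smooth formal subscheme of $Z$ through $z$ whose tangent space is a complement of $V$. We get
\begin{equation}\label{eq:first}
m(A)\le\frac{h(h-1)}2+\dim V.
\end{equation}

\subsubsection{The other components}
The polarisation identifies $M$ with $M'$. For $\kappa\in V$, the symmetry of $(\la\otimes1)\kappa$ shows that $\kappa^{ML'}$ is determined by $\kappa^{LM'}$. It also shows that $\kappa^{MM'}$ is a symmetric bilinear form on $U=M^*$, that is, a linear form on $\Sym^2U$. We obtain an injection
\begin{equation}\label{eq:V}
V\hookrightarrow(\Sym^2U)^*\oplus(L\otimes M'),\qquad\kappa\mapsto(\kappa^{MM'},\kappa^{LM'}).
\end{equation}
The target has dimension $f(f+1)/2+fh$. If the image has codimension at least $e$, then \eqref{eq:first} gives
\begin{equation}\label{eq:second}
m(A)\le N-h-e.
\end{equation}
So it suffices to obtain $e=f$ in case (1) and $e=f-1$ in case (2).

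\subsubsection{Case (1)}
There is an abelian subvariety of $A$ whose quotient $B$ is nonzero and of $p$-rank zero. The projection $u\colon A\to B$ is smooth, and we may assume that it extends to a smooth morphism of abelian schemes over $Z$. Then $u$ kills $M$ and maps $L$ onto $\Lie B_z$, while $u^t$ has image in $L'$. The component of \eqref{eq:funct} in $\Lie B_z\otimes M'$ reads
$$(u\otimes1)\kappa^{LM'}=0.$$
This imposes $f\dim B\ge f$ independent conditions on the target of \eqref{eq:V}.

\subsubsection{Case (2)}
Let $\tau\in\End(A)\otimes\QQ$ preserve $\Lambda(A)$ and act on it as a non-scalar. As long as $\tau$ is congruent to an integer $c$ modulo $p$ on $\Lambda(A)$, replace it by $(\tau-c)/p$. This process stops, since otherwise the original $\tau$ would be a $p$-adic limit of scalars. We may thus assume that $\tau$ is not a scalar on $\Lambda(A)/p$.

The element $\tau$ need not be an endomorphism of $A$, so we use its graph. Choose $n\ge1$ with $n\tau\in\End(A)$, and let $\Gamma\subset A\times A$ be the image of $(n,n\tau)$. Let $u_1,u_2\colon\Gamma\to A$ be the projections, so that $\tau=u_2u_1^{-1}$. Since $\Gamma$ is an abelian subvariety, $\Lambda(\Gamma)$ is saturated in $\Lambda(A)\oplus\Lambda(A)$. It is therefore the graph of $\tau$ on $\Lambda(A)$, and $u_1$ induces an isomorphism on $\Lambda$.

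Extend $\Gamma$ over $Z$. The properties just stated persist at $z$, because the modules $\Lambda$ form local systems. Take the $MM'$-components of \eqref{eq:funct} for $u_1$ and for $u_2$, and eliminate $\kappa_\Gamma$. We find
$$(\alpha\otimes1)\kappa^{MM'}=(1\otimes\beta)\kappa^{MM'},$$
where $\alpha=u_2u_1^{-1}$ on $M$ and $\beta=(u_1^t)^{-1}u_2^t$ on $M'$. Up to transposition, these are the reductions of $\tau$ on the two summands of $\Lambda$. So they are not one and the same scalar.

In terms of the symmetric form $q=\kappa^{MM'}$ on $U$, the relation reads
$$q(\alpha^*x,y)=q(x,\beta^*y)\qquad\text{for all }x,y\in U.$$
If $\alpha$ and $\beta$ are distinct scalars, then $q=0$ and we are done. Otherwise we may assume by symmetry that $\alpha$ is not a scalar. Choose $x$ with $\alpha^*x\notin kx$. Then $q$ vanishes on the image of
$$U\longrightarrow\Sym^2U,\qquad y\longmapsto\alpha^*x\cdot y-x\cdot\beta^*y.$$
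By unique factorisation in the symmetric algebra of $U$, the kernel of this map is contained in $kx$. So $q$ satisfies at least $f-1$ independent conditions. This completes the proof.\qed

\subsection{Two consequences}

\begin{cor}\label{cor:moduli}
\begin{enumerate}
\item If $\Aut(A,\la)\neq\{\pm1\}$ for some polarisation $\la$, then $m(A)\le N-g+1$.
\item If $m(A)=N$, then $\End(A)=\ZZ$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) If $f=0$, we apply Proposition \ref{pro:moduli}(1). Let $f>0$ and take an automorphism $\sigma\neq\pm1$. If it is not a scalar on $\Lambda(A)$, we apply Proposition \ref{pro:moduli}(2). If it is a scalar $c$, then $c^2=1$, because $\sigma$ preserves the pairing between the two summands. Then $(\sigma-c)A$ is a nonzero abelian subvariety of $p$-rank zero, and Proposition \ref{pro:moduli}(1) applies.

(2) For $g=1$ this is the classical statement about elliptic curves with transcendental $j$-invariant. Let $g\ge2$. By Proposition \ref{pro:moduli}, $A$ is ordinary and every endomorphism acts as a scalar on $\Lambda(A)$, hence on $A[p^\infty]$. The map $\End(A)\otimes\ZZ_p\to\End(A[p^\infty])$ is injective, so $\End(A)=\ZZ$.
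\end{proof}

\begin{rem}
Both bounds of Proposition \ref{pro:moduli} are attained for $g\ge2$. Take the product of a generic principally polarised abelian variety of dimension $g-1$ with an elliptic curve, supersingular for (1) and with an independent transcendental $j$-invariant for (2).
\end{rem}

\section{The essential dimension at the special points}\label{sect:special}

We return to the notation of Section \ref{sect:setup}.

\begin{thm}\label{thm:special}
If $G\neq\{\pm1\}$, then $\ed_k\xi\le N+1$.
\end{thm}

By Corollary \ref{cor:moduli} we have $m\le N-g+1$. We start from the residual gerbe, which is a reduction of type $(m,G)$.

\subsection{Odd characteristic}
Apply Lemma \ref{lem:bundle} to the Lie algebra of the universal abelian variety. We get a reduction of type $(m+g,G_1)$. If $G_1$ is trivial, then $\ed_k\xi\le m+g\le N+1$.

Otherwise, $G_1$ is a nontrivial elementary abelian $p$-group, and $A_{\ol K}$ has a nonzero abelian subvariety of $p$-rank zero, by Lemma \ref{lem:frob}. Proposition \ref{pro:moduli}(1) gives $m+g\le N$. So we have a reduction of type $(N,G_1)$, and Lemma \ref{lem:elementary} yields $\ed_k\xi\le N+1$.

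\subsection{Characteristic two}
Here $-1$ acts trivially on the Lie algebra, and choosing a tangent vector would cost one parameter too many. We choose a tangent line instead.

Let $S\subset G$ be the subgroup acting on $\Lie A_{\ol K}$ by scalars. For $\sigma\in G_1\setminus G_2$, the vectors $v$ with $(\Lie\psi_\sigma)(v^{(2)})=0$ form a proper subspace of $\Lie A_{\ol K}$. Here $v\mapsto v^{(2)}$ is the canonical semilinear bijection onto $\Lie A^{(2)}_{\ol K}$. Apply Lemma \ref{lem:bundle} to the bundle of lines in the Lie algebra, choosing the line outside these subspaces. We get a reduction $(F',\Gcal',\eta)$ of type $(m+g-1,S)$. On $\Gcal'$ the Lie algebra has a tautological line subbundle $\ell$.

If $S$ is an elementary abelian $2$-group, we conclude by Lemma \ref{lem:elementary}, since $m+g-1\le N$.

Otherwise $S$ contains an element $\sigma$ with $\sigma^2\neq1$. By parts (2) and (3) of Lemma \ref{lem:frob}, $A_{\ol K}$ has a nonzero isogeny factor of $p$-rank zero. Thus $m\le N-g$, and our reduction has type $(N-1,S)$. We now pass from $S$ to $G_2$ at the cost of a single parameter.

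\subsubsection{Jets of order two}
Let $J$ be the group of pointed maps from $\Spec k[s]/(s^3)$ to the universal abelian variety over $\Gcal'$. It is an extension
$$0\to\Lie\to J\to\Lie\to0,$$
where the quotient records the first derivative. We write the elements of the subgroup as $ws^2$. Rescaling $s$ defines an action of $\GG_m$, of weight $1$ on the quotient and of weight $2$ on the subgroup.

Let $Y$ be the quotient by $\GG_m$ of the space of jets whose first derivative generates $\ell$. It is an affine bundle over $\Gcal'$ under
$$\Lie\otimes\,\ell^{-2}=(\Lie\otimes\,\ell^{-1})\otimes\ell^{-1}.$$
As $S$ acts on $\Lie$ by scalars, it acts trivially on $\Lie\otimes\,\ell^{-1}$. This bundle therefore comes from an $F'$-vector space $W$ of dimension $g$.

\subsubsection{The kernel of the action on $Y$}
Let $\sigma\in S$ act on the Lie algebra by the scalar $\zeta$. It acts on the fibre of $Y$ by an affine map with linear part $\zeta^{-1}$, which is nontrivial if $\zeta\ne1$.

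If $\zeta=1$, then $\sigma\in G_1$. Let $\gamma$ be a jet with first derivative $v$. Then $\Fr\circ\gamma=v^{(2)}s^2$, and so
$$\sigma\gamma=\gamma+(\Lie\psi_\sigma)(v^{(2)})\,s^2.$$
By our choice of $\ell$, this translation is trivial exactly when $\sigma\in G_2$. So the kernel of the action of $S$ on the fibre of $Y$ is $G_2$.

\subsubsection{Conclusion}
If $g=1$ then $\dim W=1$. If $g\ge2$ then $N-1\ge1$, and we may assume $F'$ infinite by Remark \ref{rem:infinite}. In both cases Lemma \ref{lem:scalar} gives a reduction of type $(N,G_2)$. The group $G_2$ is an elementary abelian $2$-group by Lemma \ref{lem:frob}. Lemma \ref{lem:elementary} then gives $\ed_k\xi\le N+1$. This proves Theorem \ref{thm:special}.\qed

\section{The generic gerbe and the universal bound}\label{sect:generic}

\subsection{Points with automorphism group $\{\pm1\}$}
Let $p$ be odd, and let $\Gcal$ be a $\mu_2$-gerbe over a field $F$ of characteristic $p$. A sheaf on $\Gcal$ is \emph{twisted} if $-1\in\mu_2$ acts on it by $-1$. The index $\operatorname{ind}\Gcal$ of the Brauer class of $\Gcal$ is a power of $2$. The ranks of twisted vector bundles are exactly its multiples. We use the formula
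\begin{equation}\label{eq:BRV}
\ed_F\Gcal=\operatorname{ind}\Gcal
\end{equation}
of \cite[\S4]{BRV}, which relies on Karpenko's incompressibility theorem \cite{Ka}.

\begin{pro}\label{pro:index}
Let $p$ be odd. The residual gerbe at a point of $\Acal_{g,d}$ with automorphism group $\{\pm1\}$ has index dividing $2^a$. There is a generic point of $\Acal_g$ at which the index equals $2^a$.
\end{pro}

\begin{proof}
The Lie algebra is a twisted vector bundle of rank $g$. This proves the first assertion.

For the second, let $E$ be an elliptic curve over $\ol k$, and let $y\in\Acal_g(\ol k)$ be $E^g$ with the product polarisation. The stack $\Acal_g$ is smooth of dimension $N$. Let $\Gcal$ be the residual gerbe at the generic point of the component containing $y$. Its group is $\{\pm1\}$ by Corollary \ref{cor:moduli}(2).

A twisted vector bundle of rank $r$ on $\Gcal$ extends to a coherent sheaf $\mathcal F$ on this component on which $-1$ acts by $-1$: take a large enough coherent subsheaf of its direct image. By smoothness,
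\begin{equation}\label{eq:euler}
r=\sum_i(-1)^i\dim L_iy^*\mathcal F.
\end{equation}
Each term is a representation of $\Aut(y)$ over $\ol k$ on which $-1$ acts by $-1$.

Write $\ZZ^g=(\ZZ^2)^{\otimes a}\otimes\ZZ^{g/2^a}$. For $1\le j\le a$, let $x_j$ and $z_j$ act on the $j$th factor $\ZZ^2$ by
$$\begin{pmatrix}0&1\\1&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
These are signed permutations, so they define elements of $\Aut(y)$. On each term of \eqref{eq:euler} they act as involutions, with $x_jz_j=-z_jx_j$, and with all other pairs commuting. Since $p$ is odd, these relations present the algebra of $2^a\times2^a$ matrices over $\ol k$. Every term of \eqref{eq:euler} is therefore divisible by $2^a$, and so is $r$.
\end{proof}

\subsection{Proof of the Theorem}
The second assertion is Theorem \ref{thm:special}. It remains to prove \eqref{eq:main}.

\subsubsection{The upper bound}
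Let $\xi$ be an object of $\Acal_{g,d}$. If $G\ne\{\pm1\}$, then $\ed_k\xi\le N+1$ by Theorem \ref{thm:special}. Suppose that $G=\{\pm1\}$, and recall that $m\le N$ by (NO). For odd $p$, formulae \eqref{eq:split} and \eqref{eq:BRV} and Proposition \ref{pro:index} give $\ed_k\xi\le N+2^a$. For $p=2$, Lemma \ref{lem:elementary} gives $\ed_k\xi\le N+1$.

Every abelian variety over a field has a polarisation over that field. So the same bounds hold for $\Bcal_g$.

\subsubsection{The lower bound for $\Acal_g$}
For odd $p$, formulae \eqref{eq:split} and \eqref{eq:BRV} and Proposition \ref{pro:index} give an object over a generic point of $\Acal_g$ with essential dimension $N+2^a$.

For any $p$ and $d$, there is an object over a generic point of $\Acal_{g,d}$ with essential dimension at least $N+1$. Indeed, let $F$ be the field of the residual gerbe at such a point, so that $\trdeg_kF=N$ by (NO). Let $\xi_0$ be its object over $\ol F$. Over $K=\ol F(s)$, let $\xi$ be the twist of $\xi_0$ by $-1$ along a separable quadratic extension of $K$. It is a nontrivial form of $\xi_0$. If $\ed_k\xi\le N$, then by \eqref{eq:split} $\xi$ descends to a subfield of $K$ algebraic over $F$, and hence to $\ol F$. It would then be the trivial form, a contradiction. Taking $d=1$ gives the lower bound for $p=2$.

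\subsubsection{The lower bound for $\Bcal_g$}
The principally polarised objects $(A,\la)$ just constructed lie over generic points. So $\End(A_{\ol K})=\ZZ$ by Corollary \ref{cor:moduli}(2), and $\la$ is the only principal polarisation of $A_{\ol K}$.

Suppose that $A$ descends to an abelian variety $A_0$ over a subfield $K_0\subset K$. Then $\la$ is defined over the separable closure of $K_0$. It is Galois invariant by uniqueness, so it descends to $K_0$. Thus $A$ and $(A,\la)$ have the same essential dimension. This completes the proof.\qed

\medskip

The same arguments prove the following statement.

\begin{cor}\label{cor:Agd}
For all $d\ge1$ we have $N+1\le\ed_k\Acal_{g,d}\le N+2^a$. If $p=2$ or $g$ is odd, then $\ed_k\Acal_{g,d}=N+1$.\qed
\end{cor}

\subsection{Comparison with the approach by genericity}
The method of \cite{BRV} and \cite{BV} bounds the essential dimension at a special point by the one at the generic point, and needs no information on the special point beyond tameness and regularity. Ours uses the abelian variety itself. The following examples show where the difference matters.

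\begin{exa}
Fakhruddin's condition $p>2g+1$ is exactly the range in which $\Acal_g$ is tame. For an odd prime $p\le2g+1$, the curve $y^2=x^p-x$ has genus $(p-1)/2$ and an automorphism of order $p$. Multiplying its Jacobian by any principally polarised abelian variety of the complementary dimension gives a wild point of $\Acal_g$. For $p=2$ every point is wild.
\end{exa}

\begin{exa}
Let $p=2$ and $g=1$, and consider a supersingular elliptic curve. Here $m=0$, and the filtration $G\supset G_1\supset G_2$ is
$$\mathrm{SL}_2(\FF_3)\supset Q_8\supset\{\pm1\}.$$
Removing the three successive quotients one at a time would cost three parameters. The affine line of jets of Section \ref{sect:special} carries a faithful action of $G/G_2$, which is the alternating group on four letters. It removes the first two quotients together, and we recover Fakhruddin's value $\ed_k\Acal_1=2$.
\end{exa}

\begin{exa}
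Let $g=2$. Every abelian surface can be defined with five parameters, and five are needed in every characteristic other than $2$. In characteristic $2$, four parameters suffice. The reason is that the generic gerbe is then banded by the unipotent group $\ZZ/2$, so it is neutral and no Brauer class intervenes. In general the drop in characteristic $2$ equals $2^a-1$, which is $g-1$ when $g$ is a power of $2$.
\end{exa}

\begin{thebibliography}{BRV}

\bibitem[BF]{BF} G.~Berhuy, G.~Favi, \emph{Essential dimension: a functorial point of view (after A.~Merkurjev)}, Doc. Math. 8 (2003), 279--330.

\bibitem[BV]{BV} G.~Bresciani, A.~Vistoli, \emph{The genericity theorem for the essential dimension of tame stacks}, Pure Appl. Math. Q. 18 (2022).

\bibitem[BRV]{BRV} P.~Brosnan, Z.~Reichstein, A.~Vistoli, \emph{Essential dimension of moduli of curves and other algebraic stacks}, with an appendix by N.~Fakhruddin, J. Eur. Math. Soc. 13 (2011), 1079--1112.

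\bibitem[BR]{BR} J.~Buhler, Z.~Reichstein, \emph{On the essential dimension of a finite group}, Compositio Math. 106 (1997), 159--179.

\bibitem[Co]{Co} B.~Conrad, \emph{Chow's $K/k$-image and $K/k$-trace, and the Lang--N\'eron theorem}, Enseign. Math. 52 (2006), 37--108.

\bibitem[Il]{Il} L.~Illusie, \emph{D\'eformations de groupes de Barsotti--Tate (d'apr\`es A.~Grothendieck)}, Ast\'erisque 127 (1985), 151--198.

\bibitem[Ka]{Ka} N.~Karpenko, \emph{On anisotropy of orthogonal involutions}, J. Ramanujan Math. Soc. 15 (2000), 1--22.

\bibitem[Ko]{Ko} R.~Kottwitz, \emph{Isocrystals with additional structure}, Compositio Math. 56 (1985), 201--220.

\bibitem[Le]{Le} A.~Ledet, \emph{On the essential dimension of $p$-groups}, in Galois theory and modular forms, Kluwer, 2004, 159--172.

\bibitem[Me]{Me} W.~Messing, \emph{The crystals associated to Barsotti--Tate groups}, Lecture Notes in Math. 264, Springer, 1972.

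\bibitem[Mu]{Mu} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[NO]{NO} P.~Norman, F.~Oort, \emph{Moduli of abelian varieties}, Ann. of Math. 112 (1980), 413--439.

\bibitem[Oo]{Oo} F.~Oort, \emph{Finite group schemes, local moduli for abelian varieties, and lifting problems}, Compositio Math. 23 (1971), 265--296.

\bibitem[RR]{RR} M.~Rapoport, M.~Richartz, \emph{On the classification and specialization of $F$-isocrystals with additional structure}, Compositio Math. 103 (1996), 153--181.

\bibitem[Ta]{Ta} J.~Tate, \emph{Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini (d'apr\`es T.~Honda)}, S\'eminaire Bourbaki 1968/69, exp.~352.

\bibitem[TV]{TV} D.~Tossici, A.~Vistoli, \emph{On the essential dimension of infinitesimal group schemes}, Amer. J. Math. 135 (2013), 103--114.

\end{thebibliography}

\end{document}
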